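\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{prob}[theo]{Problem}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\lo}{\longrightarrow}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{The log $p$-adic relative monodromy-weight conjecture
for ample divisors which need not lift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.---}
Let $X$ be the log special fiber of a projective strictly semistable family
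in equal characteristic $p>0$, of any dimension. We prove Nakkajima's log
$p$-adic relative monodromy-weight conjecture for $(X,D)$ whenever the
components of $D$ are ample and their classes avoid a fixed hypersurface.
Neither $D$ nor these classes are assumed to lift. We also prove the
absolute conjecture for the zero schemes of all but boundedly many ample
twists of any vector bundle on $X$. Both results hold on a larger class of
log schemes, which is stable under projective bundles and under taking such
zero schemes. No standard conjecture is assumed.

$${\bf Contents}$$
\noindent\S\ref{sec:intro}. Introduction\par
\noindent\S\ref{sec:lef}. Lefschetz complexes and their Laplacians\par
\noindent\S\ref{sec:sec}. Sections of Lefschetz complexes\par
\noindent\S\ref{sec:e1}. $E_1$-terms of $p$-adic weight spectral sequences\par
\noindent\S\ref{sec:zero}. Zero schemes and projective bundles\par
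\noindent\S\ref{sec:mw}. Log $p$-adic relative monodromy-weight conjecture\par
\smallskip
\noindent References

\section{Introduction}\label{sec:intro}

Let $\kappa$ be an algebraically closed field of characteristic $p>0$ and let
$s$ be its log point. Let $X/s$ be a projective SNCL(=simple normal crossing
log) scheme of pure dimension $d$, and let $D$ be a relative SNCD(=simple
normal crossing divisor) on $X/s$. Write $H^q(X)$ and $H^q(X,D)$ for the log
crystalline cohomologies with $p$ inverted. Mokrane and Nakkajima
(\cite{mo}, \cite{n1}) constructed a weight filtration $P$ on $H^q(X)$.
In \cite{n3} Nakkajima constructed filtrations $P$ and $P^D$ on $H^q(X,D)$.
The monodromy operator $N$ preserves $P^D$ and lowers $P$ by $2$.
Over $s$ the two conjectures of \cite{n3} read as follows.

\begin{conj}[{\bf Monodromy-weight, \cite[(1.2)]{n3}}]\label{conj:a}
For all $q,e\geq 0$ the morphism
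$N^e\colon \gr^P_{q+e}H^q(X)\lo \gr^P_{q-e}H^q(X)$ is bijective.
\end{conj}

\begin{conj}[{\bf Relative monodromy-weight, \cite[(1.5)]{n3}}]\label{conj:r}
For all $q,k,e\geq 0$ the morphism
\[
N^e\colon \gr^P_{q+k+e}\gr^{P^D}_kH^q(X,D)\lo
\gr^P_{q+k-e}\gr^{P^D}_kH^q(X,D)
\]
is bijective.
\end{conj}

We call $X$ {\it smoothable} if it is the log special fiber of a projective
strictly semistable family $\cX$ over $\kappa[[t]]$. Let $D^{(k)}$ be the
disjoint union of the $k$-fold intersections of the components of $D$, so
that $D^{(0)}=X$. We shall use the following known results.

\begin{theo}[{\bf \cite[(5.5.3)]{n2}, \cite[(1.6), (13.6)]{n3}}]\label{theo:known}
$(1)$ {\rm (\ref{conj:a})} holds if $X$ is smoothable or if $d\leq 2$.\par
$(2)$ If {\rm (\ref{conj:a})} holds for every $D^{(k)}$, then
{\rm (\ref{conj:r})} holds for $(X,D)$.
\end{theo}

The smoothable case is the $p$-adic form of a theorem of Deligne
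(\cite{de}; see also \cite{i3}, \cite{lp}). The conjecture (\ref{conj:a}) is
also known for certain threefolds (\cite{i1}), for reductions of
$p$-adically uniformized varieties (\cite{i2}, \cite{ds}), for reductions of
complete intersections in toric varieties (\cite{bkv}, after Scholze
\cite{sch}), and for log schemes which lift to a log point of
characteristic $0$ (\cite{n4}). M.~Saito \cite{sa2} deduced the $l$-adic
conjecture in mixed characteristic from the standard conjectures.

For $d\geq 3$, each of these unconditional results needs either special
strata or a deformation of the log scheme in question. In particular,
\cite[(1.8)]{n3} proves (\ref{conj:r}) when every $D^{(k)}$ is a special
fiber in equal characteristic. A smoothing $\cX$ of $X$ does not provide
this, because a divisor can extend to $\cX$ only if its class does. Let
$N^1(X)$ be the image of ${\rm Pic}(X)\otimes\Q$ in the direct sum of the
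rational N\'eron-Severi groups of the components of $X$. The classes which
extend to $\cX$ form a subspace of $N^1(X)$, and it is often a proper
subspace. Our main result replaces this subspace by a dense Zariski open set.

\begin{theo}\label{theo:main}
Let $X$ be smoothable, with smoothing $\cX$. For each $n\geq 1$ there is a
nonzero polynomial function $\Phi_n\colon N^1(X)^n\lo\Q$ with the following
property. Let $D=D_1+\cdots+D_n$ be a relative SNCD on $X/s$ whose SNCL
components $D_i$ are ample. Assume one of the following conditions$:$\par
$(1)$ $\Phi_n([D_1],\ldots,[D_n])\neq 0;$\par
$(2)$ each $[D_i]$ comes from ${\rm Pic}(\cX)\otimes\Q$.\par
\noindent
Then {\rm (\ref{conj:a})} holds for every $D^{(k)}$, and
{\rm (\ref{conj:r})} holds for $(X,D)$.
\end{theo}

The method is not restricted to complete intersections. We call a section of
a vector bundle on $X$ {\it transversal} if its restriction to each
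intersection of components of $X$ is transversal to the zero section. Its
zero scheme, with the log structure induced from $X$, is then an SNCL scheme.

\begin{theo}\label{theo:vb}
Let $X$ be smoothable. There are an ample line bundle $\cL$ on $X$ and a
constant $C$ with the following property. For every vector bundle $E$ on $X$
there is a set $\Sigma(E)$ of at most $C$ integers such that, if
$m\notin\Sigma(E)$ and $E\otimes\cL^m$ is ample, then {\rm (\ref{conj:a})}
holds for the zero scheme of every transversal section of $E\otimes\cL^m$.
One can take for $\cL$ any ample line bundle which extends to $\cX$.
\end{theo}

These constructions can be iterated, although smoothability need not survive
them. In (\ref{defi:hx}) we define {\it harmonic} SNCL schemes by a
condition on the $E_1$-term of the weight spectral sequence.

\begin{theo}\label{theo:class}
$(1)$ If $X$ is smoothable, or if $d\leq 2$, then $X$ is harmonic.\par
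$(2)$ Let $X$ be harmonic. Then $X$ satisfies {\rm (\ref{conj:a})}, and
$H^*(X)$ satisfies the hard Lefschetz theorem for all classes in a nonempty
Zariski open subset of $N^1(X)$. Moreover {\rm (\ref{theo:main})}, with
condition $(1)$, and {\rm (\ref{theo:vb})} remain true for $X$.\par
$(3)$ Let $X$ be harmonic. Then the following are harmonic$:$ the product of
$X$ with a smooth projective variety$;$ the projective bundle of any vector
bundle on $X;$ the log schemes $D^{(k)}$ and the zero schemes covered by $(2)$.
\end{theo}

For example, one may start from any projective SNCL surface, multiply it by
any smooth projective variety, pass to a tower of projective bundles, and
cut by ample divisors of general classes. Both conjectures hold for the
resulting log scheme, with any ample boundary of general class.

We do not prove (\ref{conj:a}) or (\ref{conj:r}) for an arbitrary $X$. Nor
can we remove the exceptional classes in (\ref{theo:main}) and
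(\ref{theo:vb}); see (\ref{prob:all}).

The proof goes as follows. The $E_1$-term of a zero scheme $Z\subset X$ is a
direct sum of two complexes. One has zero differential and satisfies the
conjecture for trivial reasons. The other depends only on the $E_1$-term of
$X$ and on the cohomology class of $Z$. It varies algebraically with this
class, and its Betti numbers are constant. Hence we can deform the class of
$Z$ to a power of a liftable ample class, even when $Z$ itself admits no
useful deformation. To iterate the argument we need a single open condition
which is inherited by such sections. It is supplied by the Laplacian of the
$E_1$-term.

This Laplacian comes from the theory of polarized bigraded Hodge-Lefschetz
modules of M.~Saito, Deligne and Guill\'en-Navarro Aznar (\cite{sa1},
\cite{gn}; see also K\"unnemann \cite{ku}). There its Hodge decomposition is
a consequence of positivity, which we do not use. Saito \cite{sa2} studied
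the $l$-adic $E_1$-term as a bigraded module of Lefschetz type, and used
hyperplane sections inductively. Our \S\ref{sec:sec} is in the spirit of his
work. The Lefschetz theorems for vector bundles used in \S\ref{sec:zero} are
due to Sommese \cite{so} and Bloch-Gieseker \cite{bg}.

The contents of the sections are as follows.\par
In \S\ref{sec:lef} we define harmonic Lefschetz complexes and show that
harmonicity is an open condition.\par
In \S\ref{sec:sec} we show that it passes to general sections.\par
In \S\ref{sec:e1} we recall the facts on the weight spectral sequence which
we need.\par
In \S\ref{sec:zero} we compute the $E_1$-terms of zero schemes and of
projective bundles.\par
In \S\ref{sec:mw} we prove the three theorems above.

\bigskip
\noindent
{\bf Notations.}
(1) $W$ is the Witt ring of $\kappa$ and $F$ is an algebraic closure of
$W[1/p]$. From now on all (log) crystalline cohomologies have coefficients
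in $F$. We omit Tate twists.\par
(2) Vector bundles on a log scheme are vector bundles on its underlying
scheme. $\PP(E)$ parametrizes the quotients of $E$ of rank one. The bundle
$E$ is {\it ample} if $\mathcal O_{\PP(E)}(1)$ is ample.\par
(3) For endomorphisms $A$ and $B$ we set $[A,B]:=AB-BA$ and $\{A,B\}:=AB+BA$.

\section{Lefschetz complexes and their Laplacians}\label{sec:lef}

\begin{defi}\label{defi:lc}
A {\it Lefschetz complex} is a finite dimensional bigraded $F$-vector space
$M=\bigoplus M^{a,b}$ with commuting endomorphisms $\delta$, $L$, $N$ of
bidegrees $(1,-1)$, $(2,0)$, $(0,-2)$ such that $\delta^2=0$ and such that
\begin{equation*}
L^j\colon M^{-j,b}\lo M^{j,b},\qquad N^j\colon M^{a,j}\lo M^{a,-j}
\tag{2.1.1}\label{eq:hl}
\end{equation*}
are bijective for all $j\geq 0$. Set $M^a:=\bigoplus_bM^{a,b}$, and let
$H(M)$ be the cohomology of $\delta$. We say that $M$ satisfies (HL)
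(resp.~(MW)) if the first (resp.~second) morphisms in (\ref{eq:hl}) induce
bijections on $H(M)$.
\end{defi}

Let ${\bf a}$ and ${\bf b}$ act on $M^{a,b}$ as the scalars $a$ and $b$. By
(\ref{eq:hl}) there are unique operators $\Lambda$ and $N^+$ of bidegrees
$(-2,0)$ and $(0,2)$ with
\[
[L,\Lambda]={\bf a},\qquad [N^+,N]={\bf b}.
\]
In a finite dimensional $\mathfrak{sl}_2$-module, a highest weight vector of
weight $w$, or a lowest weight vector of weight $-w$, generates an
irreducible module of dimension $w+1$. Apply this to ${\rm End}(M)$ with
$w=0$. It shows that $N^+$ commutes with $L$, and then that $\Lambda$
commutes with $N$ and $N^+$. Thus $M$ carries two commuting actions of
$\mathfrak{sl}_2$. Set
\[
\delta':=[N^+,\delta],\qquad \eps:=[\Lambda,\delta],\qquad
\eps':=[N^+,\eps]=[\Lambda,\delta'],\qquad \Delta:=\{\delta,\eps'\}.
\]
We call $\Delta$ the {\it Laplacian} of $M$. It has bidegree $(0,0)$.

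\begin{lemm}[{\bf cf.~\cite{gn}, \cite{ku}}]\label{lemm:rel}
$(1)$ One has $[N,\delta']=\delta$, $[N,\eps']=\eps$, $[L,\eps]=\delta$ and
$[L,\eps']=\delta'$. Moreover $\delta'$ commutes with $L,N^+$, $\eps$
commutes with $\Lambda,N$, and $\eps'$ commutes with $\Lambda,N^+$.\par
$(2)$ The squares of $\delta,\delta',\eps,\eps'$ vanish, and
$\{\delta,\delta'\}=\{\delta,\eps\}=\{\delta',\eps'\}=\{\eps,\eps'\}=0$.\par
$(3)$ $\Delta$ commutes with all the operators above.
\end{lemm}
\begin{proof}
(1): In ${\rm End}(M)$ the vector $\delta$ is a highest weight vector of
weight $1$ for $(L,\Lambda)$ and a lowest weight vector of weight $-1$ for
$(N^+,N)$. The assertions are the relations in the tensor product of the two
standard representations.\par
(2): Apply the derivations ${\rm ad}\,N^+$ and ${\rm ad}\,\Lambda$
repeatedly to $\delta^2=0$, and use (1).\par
(3): By (1), the commutators of $L,\Lambda,N,N^+$ with $\Delta$ are
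$\{\delta,\delta'\}$, $\{\eps,\eps'\}$, $\{\delta,\eps\}$,
$\{\delta',\eps'\}$. They vanish by (2). Also $[\delta,\Delta]=0$ because
$\delta^2=0$. The remaining operators are commutators of these five.
\end{proof}

Write $M=M'\oplus M''$, where $\Delta$ is nilpotent on $M'$ and invertible
on $M''$. By (\ref{lemm:rel}) (3) this is a decomposition of Lefschetz
complexes. The complex $M''$ is acyclic, since $\Delta^{-1}\eps'$ is a
contracting homotopy.

\begin{defi}
We call $M$ {\it harmonic} if $\delta M'=0$.
\end{defi}

Since $H(M)=H(M')$, we have $\dim M'\geq\dim H(M)$, with equality if and
only if $M$ is harmonic. In that case $H(M)=M'$, so $M$ satisfies (HL) and
(MW). A direct sum is harmonic if and only if its summands are harmonic.

\begin{lemm}[{\bf Openness}]\label{lemm:open}
Fix the bigraded space $M$ and the operator $N$. Let $\delta_u$ and $L_u$
depend regularly on a point $u$ of a variety $U$ over $F$. Assume that they
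satisfy the conditions in {\rm (\ref{defi:lc})}, except possibly the
bijectivity of the $L_u^j$, and that $\dim H(M,\delta_u)$ is constant. Then
the set of $u$ for which $(M,\delta_u,L_u,N)$ is a harmonic Lefschetz
complex is open in $U$.
\end{lemm}
\begin{proof}
The bijectivity of the $L_u^j$ is an open condition, so we may assume it.
Then $\Lambda_u$ is the unique solution of a system of linear equations
whose coefficients are regular in $u$. Hence $\Lambda_u$ and $\Delta_u$ are
regular in $u$. The multiplicity of $0$ in the characteristic polynomial of
$\Delta_u$ is upper semicontinuous. It is bounded below by the constant
$\dim H(M,\delta_u)$, and harmonicity means that this bound is attained.
\end{proof}

\section{Sections of Lefschetz complexes}\label{sec:sec}

Let $M$ be a Lefschetz complex and let $r\geq 0$. Let $\Gamma_r$ be the
vector space of endomorphisms of $M$ of bidegree $(2r,0)$ which commute with
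$\delta$, $L$ and $N$. Let $\Gamma_r^{\circ}$ be the open set of those
$\gamma\in\Gamma_r$ for which
\[
\gamma L^j\colon M^{-r-j}\lo M^{r+j}
\]
is bijective for all $j\geq 0$. It contains $L^r$. For
$\gamma\in\Gamma_r^{\circ}$ we define the {\it section}
$M_\gamma:=M/\Ker\gamma$, graded so that $M_\gamma^{a,b}$ is the image of
$M^{a-r,b}$.

\begin{lemm}\label{lemm:sec}
$M_\gamma$ is a Lefschetz complex, and
\begin{equation*}
H^a(M_\gamma)=H^{a-r}(M)\quad (a<0),\qquad
\gamma\colon H^a(M_\gamma)\overset{\sim}{\lo}H^{a+r}(M)\quad (a>0).
\tag{3.1.1}\label{eq:wl}
\end{equation*}
The $M_\gamma$ form a family over $\Gamma_r^{\circ}$ which satisfies the
hypotheses of {\rm (\ref{lemm:open})}.
\end{lemm}
\begin{proof}
By the definition of $\Gamma_r^{\circ}$, the morphism
$\gamma\colon M^{a-r}\lo M^{a+r}$ is injective for $a\leq 0$ and surjective
for $a\geq 0$. So we may identify $M_\gamma^a$ with $M^{a-r}$ for $a\leq 0$
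and, through $\gamma$, with $M^{a+r}$ for $a>0$. The underlying space and
$N$ are then independent of $\gamma$. The other two operators are $\delta$
and $L$, except that they become $\gamma\delta$ and $\gamma L$ when they go
from a degree $\leq 0$ to a degree $>0$. In particular $L^j$ on
$M_\gamma^{-j}$ becomes the bijection $\gamma L^j$ for $j>0$. This proves the
first assertion. Since $\gamma\delta M^{-r}=\delta M^r$, we also obtain
(\ref{eq:wl}). The dimension of $H^0(M_\gamma)$ is now determined by the
Euler characteristic, and so it is constant.
\end{proof}

\begin{prop}\label{prop:crit}
$M$ is harmonic if and only if $M$ satisfies {\rm (HL)} and $M_{L^c}$
satisfies {\rm (MW)} for every $c\geq 0$.
\end{prop}
\begin{proof}
Assume that $M$ is harmonic. We know (HL), and (MW) for $c=0$. Let $c\geq 1$.
The Lefschetz complex $M'_{L^c}$ has zero differential, so it satisfies
(MW). Hence we may assume that $M=M''$. By (\ref{eq:wl}), $M_{L^c}$ has
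cohomology only for $a=0$. Set $Q:=\Ker\delta\cap\Ker\Lambda$. An element of
$M^{1-c}$ is killed by $L^c$ if and only if it is killed by $\Lambda$. As
$M$ is acyclic, $\delta$ therefore induces an isomorphism
\begin{equation*}
H^{0,b}(M_{L^c})\overset{\sim}{\lo}Q^{1-c,b-1}
\tag{3.2.1}\label{eq:q}
\end{equation*}
which commutes with $N$. Consider the operator
\[
R:=N^+-\Delta^{-1}\delta'\eps'
\]
of bidegree $(0,2)$. By (\ref{lemm:rel}) we have
$[\delta,\delta'\eps']=-\delta'\Delta$ and $[\Lambda,\delta'\eps']=0$. Hence
$R$ commutes with $\delta$ and $\Lambda$, and so it preserves $Q$. Moreover
\[
[R,N]={\bf b}+\Delta^{-1}(\delta\eps'+\delta'\eps).
\]
On $Q$ we have $\eps=0$ and $\delta\eps'=\Delta$. Thus $(R,{\bf b}+1,N)$ is
an $\mathfrak{sl}_2$-triple on $Q$. By (\ref{eq:q}) this gives (MW) for
$M_{L^c}$.

Conversely, assume (HL) and all the conditions (MW). They pass to direct
summands, so we may assume that $\Delta$ is nilpotent. Suppose that
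$\delta\neq 0$, and let $-j$ be the least $a$ with $\delta M^a\neq 0$. Then
$H^a(M)=M^a$ for $a<-j$. By (HL) and a count of dimensions, $H^a(M)=M^a$ for
$a>\max\{j,0\}$. Therefore $\delta M^a=0$ for $a\geq\max\{j,0\}$. In
particular $j\geq 1$.

Set $A:=M^{-j}$ and $B:=A\cap\Ker\delta=H^{-j}(M)$. Let $x\in A$. Since
$L^j\delta x=\delta L^jx=0$, we have $\Lambda\delta x=0$. Also
$\delta\Lambda x=0$ by the choice of $j$. So $\eps A=0$. As $N^+$ preserves
$A$, we get $\eps'A=0$. It follows that
$\Delta x=\eps'\delta x=\Lambda\delta'\delta x$. On $M^{2-j}$ one has
$[L^j,\Lambda]=jL^{j-1}$, and $L^j\delta'\delta x=0$. Therefore
\begin{equation*}
L^j\Delta x=jL^{j-1}\delta'\delta x=-jL^{j-1}\delta\delta'x\qquad (x\in A).
\tag{3.2.2}\label{eq:key}
\end{equation*}

By (MW) for $c=0$, the space $B$ has a primitive decomposition with respect
to $N$. Its primitive vectors are primitive in $A$, so $B$ is stable under
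$N^+$. The operator $\Delta$ is nilpotent on $A/B\neq 0$ and commutes with
$N$ and $N^+$. By complete reducibility there are $k\geq 0$ and
$x\in M^{-j,k}$ such that
\[
x\notin B,\qquad N^+x=0,\qquad \Delta x\in B.
\]
By (\ref{eq:key}), $L^j\Delta x$ is a coboundary. Hence $\Delta x=0$ by
(HL). Now (\ref{eq:key}) says that $y:=\delta'x\in M^{1-j,k+1}$ is a cocycle
of $M_{L^{j-1}}$. Since $N^{k+1}x=0$ and $[N,\delta']=\delta$, we have
\[
N^{k+1}y=(k+1)\delta N^kx.
\]
By (MW) for $c=j-1$, the element $y$ is a coboundary in $M_{L^{j-1}}$. Since
$L^{j-1}$ is injective on $M^{1-j}$, this means that $y=\delta z$ for some
$z\in M^{-j,k+2}$. Thus $N^k((k+1)x-Nz)\in B$. But $N^k$ is injective on the
part of weight $k$ of $A/B$. Hence $(k+1)x=Nz$ in $A/B$. This is impossible,
because a nonzero highest weight vector is not in the image of $N$.
\end{proof}

\begin{coro}\label{coro:gen}
Let $M$ be harmonic. For each $r\geq 0$ there is a homogeneous polynomial
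function $\varphi_r$ on $\Gamma_r$ with $\varphi_r(L^r)\neq 0$ and with the
following property$:$ if $\varphi_r(\gamma)\neq 0$, then
$\gamma\in\Gamma_r^{\circ}$ and $M_\gamma$ is harmonic.
\end{coro}
\begin{proof}
By (\ref{eq:wl}), $M_{L^r}$ satisfies (HL). Its sections
$(M_{L^r})_{L^c}=M_{L^{r+c}}$ satisfy (MW) by (\ref{prop:crit}). Hence
$M_{L^r}$ is harmonic, again by (\ref{prop:crit}). By (\ref{lemm:open}) and
(\ref{lemm:sec}), the set of $\gamma\in\Gamma_r^{\circ}$ with $M_\gamma$
harmonic is open. It contains $L^r$ and is stable under $F^{\times}$. So the
ideal of its complement is homogeneous, and we take for $\varphi_r$ a
homogeneous element of this ideal which does not vanish at $L^r$.
\end{proof}

\section{$E_1$-terms of $p$-adic weight spectral sequences}\label{sec:e1}

Let $X/s$ be a projective SNCL scheme of pure dimension $d$. Let $X^{(i)}$
be the disjoint union of the $(i+1)$-fold intersections of its smooth
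components. It is smooth and projective of dimension $d-i$. We order the
components, which trivializes the orientation sheaves. The weight spectral
sequence \cite[(1.1.5)]{n3} is
\[
E_1^{-k,q+k}=\bigoplus_{j\geq\max\{-k,0\}}H^{q-2j-k}(X^{(2j+k)})
\Longrightarrow H^q(X).
\]
We reindex it by setting
\begin{equation*}
M(X)^{a,b}:=E_1^{-b,d+a+b}
=\bigoplus_{i\geq |b|,\ i\equiv b\ (2)}H^{d-i+a}(X^{(i)}),\qquad
\delta:=d_1.
\tag{4.0.1}\label{eq:m}
\end{equation*}
We use the following facts (\cite{mo}, \cite{n1}, \cite[\S7, \S10, (14.1)]{n3}).

\smallskip
(a) The spectral sequence degenerates at $E_2$. Hence
$H^{a,b}(M(X))=\gr^P_{d+a+b}H^{d+a}(X)$.\par
(b) $\delta$ is a signed sum of the restriction and Gysin morphisms between
the $X^{(i)}$. The signs depend only on the indices.\par
(c) The monodromy operator is induced by an endomorphism $N$ of the complex
$M(X)$ of bidegree $(0,-2)$. It is the identity on each summand of
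(\ref{eq:m}) which occurs in both its source and its target, and it is zero
on the other summands.
\smallskip

A Chern class of a vector bundle on $X$ acts on each $H^*(X^{(i)})$ by cup
product. The resulting endomorphism of $M(X)$ commutes with $N$. It commutes
with $\delta$ by (b) and the projection formula. In particular $N^1(X)$ acts
on $M(X)$. The first Chern class of a line bundle is represented by a
\v{C}ech-de Rham cocycle without log poles, so multiplication by it is a
filtered endomorphism of the Steenbrink complex. Thus its action on
$H(M(X))$ is the one induced by cup product on $H^*(X)$.

The hard Lefschetz theorem holds for the crystalline cohomology of smooth
projective varieties, and their crystalline and $l$-adic Betti numbers agree
(\cite{km}, \cite{de}). Hence, for an ample class $L\in N^1(X)$,
$(M(X),\delta,L,N)$ is a Lefschetz complex. By (a), it satisfies (MW) if and
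only if (\ref{conj:a}) holds for $X$.

\begin{defi}\label{defi:hx}
We call $(X,L)$ {\it harmonic} if this Lefschetz complex is harmonic. We call
$X$ {\it harmonic} if $(X,L)$ is harmonic for some ample class $L$.
\end{defi}

Multiplying $L$ by a positive rational number only rescales $\Delta$. So we
may always take $L$ to be the class of a line bundle.

We also need the following known cases of the log hard Lefschetz conjecture.

\begin{theo}[{\bf \cite[\S5.5]{n2}, \cite{ac}}]\label{theo:hl}
Let $L$ be the class of an ample line bundle on $X$. Assume that $X$ is
smoothable and the line bundle extends to the smoothing, or that $d\leq 2$.
Then $L^j\colon H^{d-j}(X)\lo H^{d+j}(X)$ is bijective for all $j\geq 0$.
\end{theo}

The first case comes from the hard Lefschetz theorem for the generic fiber,
by the comparison of its cohomology with $H^*(X)$ (see also \cite[Ch.~5]{lp}).
In the second case the assertion on $H^0$ is the positivity of the degree,
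and the assertion on $H^1$ is the theorem of Kajiwara and Achinger \cite{ac}.

\section{Zero schemes and projective bundles}\label{sec:zero}

Let $X$ be as in \S\ref{sec:e1} and fix an ample class $L$. We denote its
restriction to a subscheme by the same letter.

\begin{lemm}[{\bf \cite{so}, \cite{bg}}]\label{lemm:sbg}
Let $Y$ be a smooth projective variety of dimension $n$ and let $E$ be an
ample vector bundle on $Y$ of rank $r$, where $1\leq r\leq n$. Let
$\iota\colon Z\lo Y$ be the zero scheme of a section which is transversal to
the zero section. Then the following hold$:$\par
$(1)$ $c_r(E)\colon H^i(Y)\lo H^{i+2r}(Y)$ is injective for $i\leq n-r$ and
bijective for $i=n-r$.\par
$(2)$ $\iota^*\colon H^i(Y)\lo H^i(Z)$ is bijective for $i<n-r$.
\end{lemm}
\begin{proof}
We recall the arguments, since we need them for crystalline cohomology.\par
(1): The class $\xi$ of $\mathcal O(1)$ on $\PP(E)$ is ample, and
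$\dim\PP(E)=n+r-1$. So multiplication by $\xi$ is injective in degrees
$\leq n+r-2$. Let $x\in H^i(Y)$ with $i\leq n-r$ and $c_r(E)x=0$. The class
$y:=\sum_{k=0}^{r-1}(-1)^kc_k(E)\xi^{r-1-k}x$ has degree $\leq n+r-2$, and
$\xi y=\pm c_r(E)x=0$. Hence $y=0$, and $x=0$ by the projective bundle
formula. Bijectivity for $i=n-r$ follows from Poincar\'e duality.\par
(2): The section of $E$ gives a section of $\mathcal O(1)$. Its nonvanishing
locus is affine of dimension $n+r-1$, and it is an $\mathbb A^{r-1}$-bundle
over $Y\setminus Z$. By Artin's vanishing theorem and duality,
$H^i_c(Y\setminus Z,\Q_l)=0$ for $i\leq n-r$. Hence $Y$ and $Z$ have the
same Betti numbers in degrees $<n-r$. Since $\iota_*\iota^*=c_r(E)$, the
assertion follows from (1).
\end{proof}

\begin{prop}\label{prop:zero}
Let $E$ be an ample vector bundle on $X$ of rank $r$, where $1\leq r\leq d$.
Let $Z$ be the zero scheme of a transversal section of $E$, and let $\gamma$
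be the action of $c_r(E)$ on $M(X)$. Then $\gamma\in\Gamma_r^{\circ}$, and
there is an isomorphism of Lefschetz complexes
\begin{equation*}
M(Z)\simeq M(X)_\gamma\oplus V,
\tag{5.2.1}\label{eq:dec}
\end{equation*}
where $V$ is concentrated in the degree $a=0$. Consequently $M(Z)$ is
harmonic $($resp.~satisfies {\rm (MW)}$)$ if and only if $M(X)_\gamma$ is
harmonic $($resp.~satisfies {\rm (MW)}$)$.
\end{prop}
\begin{proof}
We take the intersections of $Z$ with the components of $X$ as the smooth
components of $Z$. Then $Z^{(i)}$ is the zero scheme of the section on
$X^{(i)}$. The closed immersions $Z^{(i)}\lo X^{(i)}$ give morphisms
\[
\iota^*\colon M(X)^{a-r,b}\lo M(Z)^{a,b},\qquad
\iota_*\colon M(Z)^{a,b}\lo M(X)^{a+r,b}
\]
with $\iota_*\iota^*=\gamma$. They commute with $L$ and $N$. They commute
with $\delta$ by the functoriality of restriction and Gysin morphisms and by
base change for transversal intersections. If $\dim X^{(i)}<r$, then
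$Z^{(i)}$ is empty and $X^{(i)}$ does not contribute to $M(X)^a$ for
$|a|\geq r$. To the other $X^{(i)}$ we apply (\ref{lemm:sbg}).

We find that $\iota^*$ is bijective for $a<0$. By Poincar\'e duality,
$\iota_*$ is bijective for $a>0$. Moreover $\iota_*\iota^*$ is injective for
$a\leq 0$ and bijective for $a=0$. By the hard Lefschetz theorem for the
$Z^{(i)}$, it follows that $\iota^*$ is surjective for $a>0$, and that
$\gamma L^j=\iota_*L^j\iota^*$ is bijective on $M(X)^{-r-j}$ for all
$j\geq 0$. Thus $\gamma\in\Gamma_r^{\circ}$.

The same facts show that $\Ker\iota^*=\Ker\gamma$, that $V:=\Ker\iota_*$ is
concentrated in the degree $a=0$, and that $M(Z)={\rm Im}\,\iota^*\oplus V$.
Both summands are stable under $\delta$, $L$ and $N$. This is
(\ref{eq:dec}). Being a direct summand, $V$ is a Lefschetz complex. Its
differential vanishes for degree reasons, so it is harmonic.
\end{proof}

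\begin{rema}
No hypothesis on $X$ besides projectivity was used. Thus, for an arbitrary
projective $X$, the validity of (\ref{conj:a}) for $Z$ depends only on
$c_r(E)$ up to a scalar. Moreover the kernels and cokernels in
(\ref{conj:a}) for $Z$ have dimension at most $\dim M(X)$, however large the
Betti numbers of $Z$ are.
\end{rema}

\begin{prop}\label{prop:pb}
Let $(X,L)$ be harmonic. Then the following hold$:$\par
$(1)$ $X\times Y$ is harmonic for every smooth projective variety $Y$.\par
$(2)$ $\PP(E)$, with the log structure induced from $X$, is harmonic for
every vector bundle $E$ of rank $r\geq 1$ on $X$.
\end{prop}
\begin{proof}
(1): Let $\eta$ be an ample class on $Y$. By the K\"unneth formula
$M(X\times Y)=M(X)\otimes H^*(Y)$, and $\delta$, $N$, $N^+$ act on the first
factor. For the class $L+\eta$ the operator $\Lambda$ is
$\Lambda_L\otimes 1+1\otimes\Lambda_\eta$. Hence the Laplacian is
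$\Delta\otimes 1$, and the assertion follows.\par
(2): Let $\xi$ be the class of $\mathcal O(1)$. Then
$M(\PP(E))=\bigoplus_{j=0}^{r-1}\xi^jM(X)$, and $\delta$ and $N$ act on each
summand separately. For $u\in F^{\times}$ let $g_u$ be multiplication by
$u^j$ on $\xi^jM(X)$. It commutes with $\delta$ and $N$. Set
$L_u:=g_u^{-1}(L+u\xi)g_u$. For $x\in M(X)$ we have
\[
L_u(\xi^jx)=\xi^jLx+
\begin{cases}
\xi^{j+1}x & (j<r-1),\\
\sum_{i=1}^r(-1)^{i-1}u^i\xi^{r-i}c_i(E)x & (j=r-1).
\end{cases}
\]
This is a polynomial in $u$. At $u=0$ it gives the Lefschetz complex of
$X\times\PP^{r-1}$ considered in (1), which is harmonic. By
(\ref{lemm:open}), $(M(\PP(E)),\delta,L+u\xi,N)$ is a harmonic Lefschetz
complex for all but finitely many $u$. Finally, $L+u\xi$ is ample for all
small positive rational numbers $u$.
\end{proof}

\section{Log $p$-adic relative monodromy-weight conjecture}\label{sec:mw}

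\begin{prop}\label{prop:base}
Let $\cL$ be an ample line bundle on $X$, with class $L$. Assume that $X$ is
smoothable and $\cL$ extends to the smoothing $\cX$, or that $d\leq 2$. Then
$(X,L)$ is harmonic.
\end{prop}
\begin{proof}
We check the conditions in (\ref{prop:crit}). By (\ref{theo:known}) (1),
$M(X)$ satisfies (MW). So $P$ is the monodromy filtration on $H^q(X)$,
centered at $q$. The bijection $L^j$ in (\ref{theo:hl}) commutes with $N$.
Hence it induces bijections on the graded pieces of the monodromy
filtrations. This is (HL).

For $c>d$ we have $M(X)_{L^c}=0$. Let $1\leq c\leq d$ and let $m$ be large.
By Bertini's theorem $(\cL^m)^{\oplus c}$ has a transversal section. Let $Z$
be its zero scheme. If $d\leq 2$, then $\dim Z\leq 2$. In the smoothable
case the extension of $\cL$ is ample on $\cX$, so the section lifts to $\cX$
by Serre's vanishing theorem. By transversality, the zero scheme of the lift
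is strictly semistable, with log special fiber $Z$. In both cases
(\ref{conj:a}) holds for $Z$ by (\ref{theo:known}) (1). The top Chern class
of our bundle is $m^cL^c$. Hence $M(X)_{L^c}$ satisfies (MW) by
(\ref{prop:zero}).
\end{proof}

\begin{theo}\label{theo:fin}
Let $\cL$ be an ample line bundle on $X$, with class $L$, and assume that
$(X,L)$ is harmonic. Then the following hold$:$\par
$(1)$ For each $n\geq 1$ there is a polynomial function
$\Phi_n\colon N^1(X)^n\lo\Q$ with $\Phi_n(L,\ldots,L)\neq 0$ and with the
following property. If $D=D_1+\cdots+D_n$ is a relative SNCD with ample SNCL
components and $\Phi_n([D_1],\ldots,[D_n])\neq 0$, then every $D^{(k)}$ is
harmonic and {\rm (\ref{conj:r})} holds for $(X,D)$.\par
$(2)$ There is a constant $C$ such that, for every vector bundle $E$ on $X$,
the following holds for all but at most $C$ integers $m:$ if
$E\otimes\cL^m$ is ample, then the zero scheme of each of its transversal
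sections is harmonic.
\end{theo}
\begin{proof}
Let $\varphi_r$ be the polynomials given by (\ref{coro:gen}) for $M(X)$.\par
(1): For $\xi_1,\ldots,\xi_n\in N^1(X)$ set
\[
\Psi(\xi_1,\ldots,\xi_n):=
\prod_{I\subset\{1,\ldots,n\},\ 1\leq\#I\leq d}
\varphi_{\#I}\Bigl(\prod_{i\in I}\xi_i\Bigr).
\]
This is a polynomial function with coefficients in $F$, and
$\Psi(L,\ldots,L)\neq 0$. Choose a $\Q$-linear form $\lambda\colon F\lo\Q$
which does not kill this value, and set $\Phi_n:=\lambda\circ\Psi$.

If $\Phi_n([D_1],\ldots,[D_n])\neq 0$, then every factor of $\Psi$ is
nonzero at this point. The scheme $D_I:=\bigcap_{i\in I}D_i$ is the zero
scheme of a transversal section of the ample bundle
$\bigoplus_{i\in I}\mathcal O(D_i)$, whose top Chern class is
$\prod_{i\in I}[D_i]$. It is empty if $\#I>d$. By (\ref{coro:gen}) and
(\ref{prop:zero}), every $(D_I,L)$ is harmonic. Hence every $D^{(k)}$ is
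harmonic and satisfies (\ref{conj:a}). Now (\ref{conj:r}) follows from
(\ref{theo:known}) (2).\par
(2): We may assume that the rank $r$ of $E$ satisfies $1\leq r\leq d$. We
have
\[
c_r(E\otimes\cL^m)=m^rL^r+m^{r-1}c_1(E)L^{r-1}+\cdots+c_r(E).
\]
Since $\varphi_r$ is homogeneous, $\varphi_r(c_r(E\otimes\cL^m))$ is a
polynomial in $m$ of degree $r\deg\varphi_r$, with leading coefficient
$\varphi_r(L^r)\neq 0$. If $m$ is not one of its roots, then
(\ref{coro:gen}) and (\ref{prop:zero}) apply. So we can take
$C:=\max_{1\leq r\leq d}r\deg\varphi_r$.
\end{proof}

\begin{proof}[Proof of {\rm (\ref{theo:main})}, {\rm (\ref{theo:vb})} and
{\rm (\ref{theo:class})}]
The statements (\ref{theo:main}) with condition (1), (\ref{theo:vb}) and
(\ref{theo:class}) (1) follow from (\ref{prop:base}) and (\ref{theo:fin}).

Let $X$ be harmonic. Then $M(X)$ satisfies (MW). Apply (\ref{lemm:open}) with
$\delta$ fixed and with $L$ varying in $N^1(X)\otimes F$. We obtain (HL) on
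a nonempty Zariski open set. A filtered morphism which is bijective on the
graded pieces is bijective, so the hard Lefschetz theorem holds on $H^*(X)$
for these classes. The remaining assertions of (\ref{theo:class}) are
(\ref{theo:fin}) and (\ref{prop:pb}).

Finally assume condition (2) in (\ref{theo:main}). For a suitable large $m$,
each $m[D_i]$ is the class of a very ample line bundle $\cL_i$ on $\cX$ such
that all sections of $\cL_i|_X$ lift to $\cX$. Let $1\leq\#I\leq d$. By
Bertini's theorem $\bigoplus_{i\in I}\cL_i|_X$ has a transversal section. As
in (\ref{prop:base}), its zero scheme $Z_I$ is smoothable, and so it
satisfies (\ref{conj:a}). The operators $\gamma$ attached to $Z_I$ and to
$D_I$ differ by the factor $m^{\#I}$. By (\ref{prop:zero}), $D_I$ satisfies
(\ref{conj:a}). We conclude by (\ref{theo:known}).
\end{proof}

\begin{rema}
The arguments also apply to log $l$-adic cohomology for $l\neq p$. One uses
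the weight spectral sequence of \cite{rz} and \cite{ny}, and the theorem of
Deligne and Ito (\cite{de}, \cite{i3}) for smoothable log schemes. This
gives the $l$-adic analogue of (\ref{conj:a}) for the $D^{(k)}$ in
(\ref{theo:main}) and for the zero schemes in (\ref{theo:vb}). Our proof
does not show that the exceptional classes are independent of $l$.
\end{rema}

\begin{prob}\label{prob:all}
Let $X$ be smoothable. Is $(X,L)$ harmonic for every ample class $L$? Does
(\ref{theo:main}) hold without any condition on the ample classes $[D_i]$?
Over $\mathbb C$ the corresponding statements follow from the Hodge-Riemann
relations. The openness argument above gives no control of the rational
points on the exceptional hypersurfaces.
\end{prob}

\end{document}
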